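\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[margin=3.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\msP}{\mathscr P}
\newcommand{\DF}{\mathcal D}
\newcommand{\mcE}{\mathcal E}
\newcommand{\dom}{\mathscr D(\mathcal E)}
\newcommand{\Cyl}{\mathfrak Z}
\newcommand{\grad}{\boldsymbol\nabla}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfB}{\mathsf B}
\newcommand{\bfs}{\mathbf s}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\car}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\eqdef}{\coloneqq}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
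\DeclareMathOperator{\emp}{em}
\DeclareMathOperator*{\essinf}{ess\,inf}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\paragraph}[1]{\par\medskip\emph{#1}.\ }

\begin{document}

\title[Varadhan asymptotics for Dirichlet--Ferguson diffusions]{Varadhan asymptotics for the Dirichlet--Ferguson diffusion in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the short-time behavior of the Dirichlet--Ferguson diffusion over a closed Riemannian manifold of dimension $d\geq1$. In every dimension, its intrinsic distance is the Wasserstein distance $W_2$, and its stationary paths obey a large deviation principle governed by the Wasserstein action. The Sobolev-to-Lipschitz property with exponent $q$ holds if and only if $q>d$. For $d\geq2$ we compute the Varadhan limit for all pairs of Borel sets. On the circle we prove matching Gaussian upper and lower bounds for the heat kernel: $-2t\log p_t(\mu,\nu)$ converges to $W_2(\mu,\nu)^2$ at a power rate, uniformly over all pairs of probability measures.
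\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Dirichlet--Ferguson diffusion $\eta_\bullet$ was constructed by L.~Dello Schiavo in~\cite{DS22} as a Brownian motion on the Wasserstein space over a manifold of dimension $d\geq2$. The Main Theorem there links the process to the metric by two one-sided statements, the Rademacher property and an upper estimate of Varadhan type. We turn these into identities, and we include the case $d=1$, where a much stronger result holds.

Let $(M,\mathsf g)$ be a closed connected oriented Riemannian manifold of dimension $d\geq1$, with distance $\sfd$ and normalized volume $\sfm$. Let $(\msP,W_2)$ be its $L^2$-Wasserstein space. Fix $\beta>0$ and let $\Pi_\beta$ be the Poisson--Dirichlet law. The Dirichlet--Ferguson measure $\DF$ with intensity $\beta\sfm$ is the image of $\Pi_\beta\otimes\sfm^\infty$ under $\Phi(\bfs,\bfx)\eqdef\sum_i s_i\delta_{x_i}$. We denote by $(\mcE,\dom)$ the closure of
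\[
\mcE(u,v)\eqdef\tfrac12\int_\msP\langle\grad u,\grad v\rangle\diff\DF
\]
from smooth cylinder functions, where $\grad$ is the Wasserstein gradient. Let $P_t$ be its semigroup and $\eta_\bullet$ its diffusion, and set $p_t(A,B)\eqdef\int_AP_t\car_B\diff\DF$. Finally set
\[
\sfd_\bfs(\bfx,\bfy)^2\eqdef\sum_i s_i\,\sfd(x_i,y_i)^2,\qquad \mathcal A(\gamma)\eqdef\tfrac12\int_0^1|\dot\gamma_t|^2\diff t .
\]
Here $|\dot\gamma|$ is the $W_2$-metric speed, and $\mathcal A(\gamma)=\infty$ if $\gamma$ is not absolutely continuous.

\begin{mthm}
Let $d\geq1$ and $\beta>0$.
\begin{enumerate}[$(i)$,leftmargin=2.2em]
\item The intrinsic distance of $\mcE$ is $W_2$. For $q\in(1,\infty)$, the space $(\msP,W_2,\DF)$ has the $q$-Sobolev-to-Lipschitz property if and only if $q>d$.

\item If $\eta_0$ has law $\DF$, then the laws of $(\eta_{\eps t})_{t\in[0,1]}$ satisfy, as $\eps\downarrow0$, the large deviation principle on $\mathcal C([0,1];\msP)$ with speed $1/\eps$ and good rate function $\mathcal A$. For all non-empty open $A,B\subset\msP$,
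\[
\lim_{t\downarrow0}t\log p_t(A,B)=-\tfrac12\inf_{A\times B}W_2^2 .
\]

\item Let $d\geq2$. For all Borel $A,B\subset\msP$,
\[
\lim_{t\downarrow0}t\log p_t(A,B)=-\tfrac12\essinf\big\{\sfd_\bfs(\bfx,\bfy)^2:\Phi(\bfs,\bfx)\in A,\ \Phi(\bfs,\bfy)\in B\big\},
\]
where the essential infimum refers to $\Pi_\beta\otimes\sfm^\infty\otimes\sfm^\infty$, and is $+\infty$ over a null set.

\item Let $d=1$. Then $P_t$ has a symmetric transition density $p_t(\mu,\nu)$ with respect to $\DF$, satisfying the Chapman--Kolmogorov equation everywhere, and there are $C,t_0>0$ such that
\begin{equation}\label{eq:Main}
\sup_{\mu,\nu\in\msP}\big|2t\log p_t(\mu,\nu)+W_2(\mu,\nu)^2\big|\leq C\,t^{1/800},\qquad 0<t\leq t_0 .
\end{equation}
In particular, for all Borel sets $A,B$ of positive measure,
\begin{equation}\label{eq:Borel}
\lim_{t\downarrow0}t\log p_t(A,B)=-\tfrac12\essinf_{A\times B}W_2^2 .
\end{equation}
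The Markov process with this density has a continuous version from every starting point. If it is started at $\mu_\eps\to\mu$, then the large deviation principle in $(ii)$ holds with rate function $\mathcal A$ on $\{\gamma_0=\mu\}$ and $+\infty$ elsewhere.
\end{enumerate}
\end{mthm}

\section{Motivations and main results}

\subsection{Varadhan's formula}
For $d\geq2$, the inequality `$\leq$' in~\eqref{eq:Borel} is part of the Main Theorem of~\cite{DS22}. Dello Schiavo later extended it to general laws of the masses and to weighted manifolds, and observed that the opposite inequality fails~\cite{DS24}. Indeed, the masses of the atoms are conserved, so $p_t(A,A^{\mathrm c})=0$ for $A=\{s_1>1/2\}$. Thus~\eqref{eq:Borel} holds for all Borel sets if and only if $d=1$.

By a theorem of M.~Hino and J.~A.~Ram\'irez~\cite{HR03}, the limit of $t\log p_t(A,B)$ exists for every conservative local Dirichlet form on a probability space. It is given there by a supremum over Sobolev functions, which remains to be computed in each case. Assertion $(iii)$ shows that for $d\geq2$ the result is a transport cost in which atoms may not be split. Assertion $(ii)$ shows that open sets do not detect this constraint.

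\subsection{The Sobolev-to-Lipschitz property}
The intrinsic distance of $\mcE$ is
\[
\sfd_\mcE(\mu,\nu)\eqdef\sup\{u(\mu)-u(\nu):u\in\dom\cap\mathcal C(\msP),\ |\grad u|\leq1\ \DF\text{-a.e.}\}.
\]
The equality $\sfd_\mcE=W_2$ and the Sobolev-to-Lipschitz property are listed in~\cite[\S2.1]{DS22} among the features expected of a volume measure on $\msP$. The inequality $\sfd_\mcE\geq W_2$ is proved there. We use the following form of the property; see~\cite{DSS21} for its variants.

\begin{defs}\label{d:SL}
The \emph{$q$-Sobolev-to-Lipschitz property} holds if $u$ has a $1$-Lipschitz representative whenever there are cylinder functions $u_k$ with $u_k\to u$ and $(|\grad u_k|-1)_+\to0$ in $L^q(\DF)$.
\end{defs}

For $q=2$ the assumption on $u$ means that $u\in\dom$ and $|\grad u|\leq1$. A.~Pinzi~\cite[\S7]{Pin25} showed that properties of this kind fail for purely atomic random measures when the diagonal of the base space has zero capacity. Our counterexample for $q\leq d$ rests on the same mechanism, which also underlies~\cite{DS22}. The contribution of $(i)$ lies in its positive statements. To prove them we condition on a sample of size $n$ drawn from the random measure. This maps Sobolev functions on $\msP$ to Sobolev functions on $M^n$, with no loss in the gradient bound.

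\subsection{The circle}
The particle description of $\eta_\bullet$ in~\cite{DS22,DS24,DMS25} requires $d\geq2$. For $d=1$, our form is the \emph{reduced form} of~\cite{DS22}. By M.~Fornasier, G.~Savar\'e and G.~E.~Sodini~\cite{FSS23}, it is the Cheeger energy of $(\msP,W_2,\DF)$. On the circle atoms collide, and at a collision a continuous function on $\msP$ depends only on the sum of the two masses. As a result, the energy controls transfers of mass between atoms (Lemma~\ref{l:Three}).

From this we derive an approximation by functions of finitely many atoms (Proposition~\ref{p:Cells}), in the spirit of F.-Y.~Wang's super-Poincar\'e inequalities~\cite{Wan00}. The upper bound in~\eqref{eq:Main} then follows by E.~B.~Davies' method~\cite{Dav89}; compare A.~Bendikov and L.~Saloff-Coste~\cite{BSC00} for off-diagonal bounds on other infinite-dimensional spaces.

The lower bound is the main difficulty, since we have no Harnack inequality at our disposal. We first use reverse hypercontractivity, an idea going back to C.~Borell~\cite{Bor82}, to find a set near $\mu$ on which $p_s(\mu,\cdot)$ is not too small. We then split the atoms into many pieces of equal mean mass, and move the pieces along an optimal matching. Along the way we control averages of $\log p_s(\mu,\cdot)$, as in J.~Nash's lower bound~\cite{Nas58} and in J.~Norris' work on Lipschitz manifolds~\cite{Nor97}.

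\begin{rem}
The exponent $1/800$ is not optimal. We also do not prove that $p_t$ is continuous. Its values at a null set of measures are fixed by a measurable selection, and~\eqref{eq:Main} holds for every such selection.
\end{rem}

\section{Comparison with other measure-valued processes}

Short-time asymptotics governed by $W_2$ are known for several processes over one-dimensional base spaces. M.-K.~von Renesse and K.-T.~Sturm~\cite{vRS09} identified the intrinsic distance of the Wasserstein diffusion and obtained an integrated Varadhan formula. V.~Konarovskyi and von Renesse~\cite{KvR19} proved a large deviation principle and a Varadhan formula for the modified massive Arratia flow started at the Lebesgue measure. For their coalescing-fragmentating dynamics they proved the analogue of~\eqref{eq:Borel} when one of the two sets is open~\cite{KvR17}.

The last model is the closest to our case $d=1$, since its reference measure also charges configurations in which particles have merged. All these results concern probabilities of sets. Estimate~\eqref{eq:Main} concerns the transition density, and it is uniform and quantitative.

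\section{Spaces of measures}

We write $\|\cdot\|_q$ for the norm of $L^q(\DF)$ and $\|\cdot\|\eqdef\|\cdot\|_2$. The letter $C$ denotes constants depending only on $M$ and $\beta$, which may change from line to line.

\subsection{Cylinder functions}
Let $\Cyl$ be the algebra of functions $u(\eta)=F(\eta f_1,\dots,\eta f_k)$ with $F$ and $f_i$ smooth, where $\eta f\eqdef\int f\diff\eta$. The gradient $\grad u(\eta)\eqdef\sum_i\partial_iF(\eta f_1,\dots,\eta f_k)\nabla f_i$ is a vector field on $M$, and $|\grad u|(\eta)$ is its norm in $L^2(\eta)$. Thus $\|\grad u\|^2=2\mcE(u,u)$. If $\xi$ has total mass $1-a$, then
\begin{equation}\label{eq:Atom}
\nabla_y\,u(\xi+a\delta_y)=a\,\grad u(\xi+a\delta_y)(y).
\end{equation}
The space $\msP$ is compact and $\DF$ has full support. We use the following known results.

\begin{thm}[\cite{DS22,FSS23}]\label{t:Known}
Let $d\geq1$.
\begin{enumerate}[$(a)$,leftmargin=2.2em]
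\item The form $(\mcE,\Cyl)$ is closable. Its closure is a regular, strongly local, conservative Dirichlet form.
\item Every Lipschitz function $u$ on $\msP$ belongs to $\dom$, and $|\grad u|\leq\operatorname{Lip}u$ a.e.
\item If $d\geq2$, the stationary process is $\eta_t=\sum_is_i\delta_{x^i_{t/s_i}}$. Here $\bfs$ has law $\Pi_\beta$, the $x^i_\bullet$ are stationary Brownian motions on $M$ with generator $\frac12\Delta$, and all these are independent.
\end{enumerate}
\end{thm}

All of this is in~\cite[\S\S5--6]{DS22}, except for $(b)$ when $d=1$. That case follows from $(a)$ and the density theorem of~\cite{FSS23}: a Lipschitz function $u$ is the $L^2$-limit of functions $u_k\in\Cyl$ such that $|\grad u_k|$ converges in $L^2$ to a function bounded by $\operatorname{Lip}u$. By $(a)$, the gradient extends to $\dom$, with the chain and Leibniz rules.

\subsection{Samples}
Let $\eta$ have law $\DF$ and, given $\eta$, let $Y_1,Y_2,\dots$ be independent with law $\eta$. Write $\eta=\sum_js_j\delta_{x_j}$, with the atoms listed in order of first appearance in the sample, and set $R_j\eqdef1-s_1-\dots-s_j$, $R_0\eqdef1$.

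For a partition $\pi$ of $\{1,\dots,n\}$, let $M_\pi\cong M^{|\pi|}$ be the set of $y\in M^n$ that are constant on each block, with its product probability measure $\sfm_\pi$. Write $(a)_k\eqdef a(a+1)\cdots(a+k-1)$. The following facts are classical~\cite{Fer73,BM73,Pit96}.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item The $x_j$ are independent with law $\sfm$. They are independent of $(R_j)_{j\geq1}$, which is a Poisson process on $(0,1)$ with intensity $\beta\diff a/a$. Given $\eta$ and the first $j-1$ atoms, the $j$-th atom is chosen among the remaining ones with probability proportional to its mass.
\item The law of $(Y_1,\dots,Y_n)$ is $\sum_\pi c_\pi\sfm_\pi$, where $c_\pi\eqdef\beta^{|\pi|}\prod_{b\in\pi}(|b|-1)!\,/(\beta)_n$.
\item Given $(Y_1,\dots,Y_n)=y$, the law $\DF_y$ of $\eta$ is that of $\eta_y\eqdef w_0\xi+\sum_{i=1}^nw_i\delta_{y_i}$. Here $\xi$ has law $\DF$, and $(w_0,\dots,w_n)$ is an independent Dirichlet vector with parameters $(\beta,1,\dots,1)$.
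\end{enumerate}
Set $B_nu(y)\eqdef\int u\diff\DF_y$. By (S2) and (S3), $B_n$ is bounded from $L^q(\DF)$ to $L^q(\sfm_\pi)$ for every $\pi$ and $q\geq1$.

We give $M^n$ the Riemannian metric $|\zeta|_n^2\eqdef\frac1n\sum_i|\zeta_i|^2$, and set $\emp(y)\eqdef\frac1n\sum_i\delta_{y_i}$. By Birkhoff's theorem, $W_2(\emp(y),\emp(y'))$ is the least distance in $M^n$ between $y$ and a permutation of $y'$.

\begin{lem}\label{l:Post}
For $u\in\Cyl$, the function $B_nu$ is smooth and symmetric, and
\begin{align}
|\diff B_nu(\zeta)|&\leq\big(B_n|\grad u|^2\big)^{1/2}\,|\zeta|_n,\label{eq:Post1}\\
|\diff B_nu(\zeta)|&\leq\big(1+\sqrt n\,B_n(|\grad u|-1)_+\big)\,|\zeta|_n,\label{eq:Post2}\\
|\nabla_{y_i}B_nu|&\leq B_n|\grad u|.\label{eq:Post3}
\end{align}
\end{lem}
\begin{proof}
By~\eqref{eq:Atom}, $\diff B_nu(\zeta)=\E\sum_iw_i\langle\grad u(\eta_y)(y_i),\zeta_i\rangle$. By the Cauchy--Schwarz inequality its modulus is at most $\E[|\grad u|(\eta_y)\,S]$, where $S^2\eqdef\sum_iw_i|\zeta_i|^2$. The three bounds follow from $\E S^2\leq|\zeta|_n^2$ and $S^2\leq\sum_i|\zeta_i|^2$.
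\end{proof}

For $i\neq j$ let $\eta^{ij}\eqdef\eta-s_i\delta_{x_i}+s_i\delta_{x_j}$. The next identity is a form of the well-known split-and-merge invariance of $\Pi_\beta$; see~\cite{Pit02}.

\begin{lem}\label{l:SM}
For every measurable $G\geq0$,
\[
\E\sum_{i\neq j}s_is_j\,G(\eta^{ij},x_j,s_i,x_i)=\beta\,\E\sum_js_j\int_0^{s_j}\!\!\int_MG(\eta,x_j,a,y)\diff\sfm(y)\diff a .
\]
\end{lem}
\begin{proof}
Apply (S2) and (S3), with $n=2$ on the left and $n=1$ on the right. For $n=2$ we have $\Prob(Y_1\neq Y_2)=\beta/(\beta+1)$, and $(w_1,w_1+w_2)$ has density $\beta(\beta+1)(1-s)^{\beta-1}$ on $\{0<a<s<1\}$. For $n=1$ the density of $w_1$ is $\beta(1-s)^{\beta-1}$. Hence both sides equal
\[
\beta^2\int_0^1\!\!\int_0^s\!\!\int G\big((1-s)\xi+s\delta_x,x,a,y\big)\diff(\DF\otimes\sfm\otimes\sfm)(\xi,x,y)\,(1-s)^{\beta-1}\diff a\diff s.\qedhere
\]
\end{proof}

\subsection{Norms along the heat flow}
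For $\|u\|=1$ let $\Ent(u^2)\eqdef\int u^2\log u^2\diff\DF$.

\begin{lem}\label{l:Gross}
Let $f>0$ be bounded away from $0$ and $\infty$, let $\phi$ be $\lambda$-Lipschitz, and let $q=q(s)>0$ be of class $\mathcal C^1$. Set $F\eqdef e^\phi P_sf$ and $u\eqdef F^{q/2}/\|F^{q/2}\|$. Then, for $s>0$,
\begin{align}
\tfrac{\diff}{\diff s}\log\|F\|_q&\leq q'q^{-2}\Ent(u^2)-q^{-1}\|\grad u\|^2+\tfrac14q\lambda^2&&\text{if }q\geq2,\label{eq:Gross1}\\
\tfrac{\diff}{\diff s}\log\|F\|_q&=q^{-2}\big(q'\Ent(u^2)+2(1-q)\|\grad u\|^2\big)&&\text{if }\phi=0.\label{eq:Gross2}
\end{align}
\end{lem}
\begin{proof}
Let $w\eqdef\log F$. The derivative equals
\begin{multline*}
q'q^{-2}\Ent(u^2)-\|F\|_q^{-q}\,\mcE(P_sf,e^\phi F^{q-1})\\
=q'q^{-2}\Ent(u^2)-\tfrac12\int u^2\,\langle\grad w-\grad\phi,(q-1)\grad w+\grad\phi\rangle\diff\DF .
\end{multline*}
For $q\geq2$ the scalar product is at least $\frac q2(|\grad w|^2-\lambda^2)$. Finally, $\grad u=\frac q2u\grad w$.
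\end{proof}

For $q\equiv2$ we get $\|e^\phi P_te^{-\phi}\|_{2\to2}\leq e^{\lambda^2t/2}$. Choosing $\phi=\lambda W_2(\cdot,B)$ and optimizing in $\lambda$ gives the Davies--Gaffney estimate
\begin{equation}\label{eq:DG}
\|\car_AP_t\car_B\|_{2\to2}\leq\exp\Big(-\frac1{2t}\inf_{A\times B}W_2^2\Big).
\end{equation}

\section{The Dirichlet form}

\subsection{The intrinsic distance}

\begin{thm}\label{t:SL}
Assertion $(i)$ of the Main Theorem holds.
\end{thm}
\begin{proof}
Let $u_k\to u$ be as in Definition~\ref{d:SL}, and fix $n$. For every $\pi$ we have $B_nu_k\to B_nu$ in $L^q(\sfm_\pi)$. By~\eqref{eq:Post2}, the convergence also holds weakly in $W^{1,q}(M_\pi)$, and the limit has gradient of norm at most $1$. Hence $B_nu$ agrees $\sfm_\pi$-a.e.\ with a $1$-Lipschitz function $U_\pi$ on $M_\pi$. Let $U_n$ be the one corresponding to the partition into singletons. It is symmetric, so
\begin{equation}\label{eq:Un}
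|U_n(y)-U_n(y')|\leq W_2(\emp(y),\emp(y')),\qquad y,y'\in M^n .
\end{equation}
Suppose for the moment that
\begin{equation}\label{eq:Trace}
U_\pi=U_n|_{M_\pi}\qquad\text{for all }n\text{ and }\pi .
\end{equation}
Then $U_n(Y_1,\dots,Y_n)=\E[u(\eta)\mid Y_1,\dots,Y_n]$. Almost surely $\emp(Y_1,\dots,Y_n)\to\eta$, so $\eta$ is a function of the sample and this martingale converges to $u(\eta)$. Therefore, for $\DF$-a.e.\ $\mu$ there are $y^n\in M^n$ with $\emp(y^n)\to\mu$ and $U_n(y^n)\to u(\mu)$. By~\eqref{eq:Un}, $u$ is $1$-Lipschitz on a set of full measure, and so has a $1$-Lipschitz representative.

\paragraph{Continuous functions}
Let $q=2$ and let $u$ be continuous. Then $B_nu$ is continuous on $M^n$, so $U_\pi=B_nu$ on all of $M_\pi$, and~\eqref{eq:Trace} holds. As $\DF$ has full support, $u$ is $1$-Lipschitz. Thus $\sfd_\mcE\leq W_2$. The converse inequality follows from Theorem~\ref{t:Known}$(b)$ applied to $W_2(\cdot,\nu)$.

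\paragraph{The case $q>d$}
Let $\pi'$ arise from $\pi$ by merging two blocks. Apply the embedding $W^{1,q}(M)\subset\mathcal C(M)$ in one of the two merged variables. It shows that restriction extends to a bounded operator $W^{1,q}(M_\pi)\to L^q(\sfm_{\pi'})$, which is the usual restriction on Lipschitz functions. This operator is weakly continuous. Applying it to $B_nu_k$ and letting $k\to\infty$ gives $U_{\pi'}=U_\pi|_{M_{\pi'}}$, and~\eqref{eq:Trace} follows by induction.

\paragraph{The case $1<q\leq d$}
Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $k$ set $g_k(x,y)\eqdef\chi(-\frac1k\log\sfd(x,y))$, with value $1$ on the diagonal. Then $g_k$ is smooth, and $\int|\nabla g_k|^d\diff\sfm^{\otimes2}\leq Ck^{1-d}$. The functions $u_k(\eta)\eqdef\int g_k\diff\eta^{\otimes2}$ converge boundedly to $u(\eta)\eqdef\sum_is_i^2$. Since $d\geq2$ and $\nabla g_k$ vanishes on the diagonal, Jensen's inequality and (S2) give
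\[
\|\grad u_k\|_d^d\leq2^d\,\E|\nabla g_k|^d(Y_1,Y_2)\longrightarrow0 .
\]
Approximating $g_k$ in $\mathcal C^1$ by finite sums of products, we may take $u_k\in\Cyl$. So every multiple of $u$ satisfies the assumption in Definition~\ref{d:SL}. As $u$ is not a.e.\ constant, the property fails.
\end{proof}

\subsection{Finite-dimensional approximations on the circle}
Let $d=1$. After rescaling time and distances we may assume $M=\R/\Z$. Write $\partial_iu$ for the derivative of $u(\sum_js_j\delta_{x_j})$ in $x_i$, so that $|\grad u|^2=\sum_is_i^{-1}|\partial_iu|^2$. Set
\[
H_r\eqdef\#\{i:s_i\geq r\},\qquad m_r\eqdef\sum_{i:\,s_i<r}s_i,\qquad O_j(a)\eqdef\sup_{y\in M}|u(\eta-a\delta_{x_j}+a\delta_y)-u(\eta)| .
\]

\begin{lem}\label{l:Three}
For $u\in\Cyl$, $r\in(0,\frac12]$ and $N\geq4$,
\begin{align}
\beta\,\E\sum_js_j\int_0^{s_j}O_j(a)^2\,\frac{\diff a}{a^2}&\leq\|\grad u\|^2,\label{eq:Exch}\\
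\E[m_ru^2]&\leq4\beta r\|u\|^2+4r^2\|\grad u\|^2,\label{eq:Light}\\
\E[u^2;H_r\geq N]&\leq32\beta N^{-1}\log(1/r)\|u\|^2+256N^{-4}\|\grad u\|^2.\label{eq:Heavy}
\end{align}
\end{lem}
\begin{proof}
Let $G(\eta,x,a,y)\eqdef|\grad u(\eta-a\delta_x+a\delta_y)(y)|^2$ for $a\leq\eta\{x\}$. By~\eqref{eq:Atom} and the fundamental theorem of calculus, $O_j(a)^2\leq a^2\int_MG(\eta,x_j,a,y)\diff y$. For this $G$ the left-hand side in Lemma~\ref{l:SM} is $\E\sum_{i\neq j}s_is_j|\grad u(\eta)(x_i)|^2\leq\|\grad u\|^2$. This proves~\eqref{eq:Exch}.

\paragraph{Light atoms}
We have $u(\eta)^2\leq2u(\eta^{ij})^2+2\int_M|\partial_iu|^2\diff x_i$. Multiply by $s_is_j$, sum over $i\neq j$ with $s_i<r$, and use Lemma~\ref{l:SM}. This gives
\[
(1-r)\,\E[m_ru^2]\leq2\beta r\|u\|^2+2\,\E\sum_{i:\,s_i<r}s_i|\partial_iu|^2,
\]
and~\eqref{eq:Light} follows.

\paragraph{Heavy atoms}
Call an atom heavy if its mass is at least $r$, and suppose $H_r\geq N$. Call a pair $(i,j)$ of heavy atoms admissible if $s_i\leq4/N$ and $x_j$ is the first heavy atom after $x_i$ in the positive direction, the gap being at most $4/N$. The masses and the gaps each sum to at most $1$, so there are at least $H_r-N/2\geq H_r/2$ admissible pairs. For each of them,
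\[
u(\eta)^2\leq2u(\eta^{ij})^2+\frac8N\int_0^{4/N}|\partial_iu|^2\big|_{x_i\to x_i+z}\diff z .
\]
Averaging over these pairs, and using that $x_i$ is uniform and independent of the other variables,
\[
\E[u^2;H_r\geq N]\leq4\,\E\Big[\frac{\car_{H_r\geq N}}{H_r}\sum_{(i,j)\text{ adm.}}u(\eta^{ij})^2\Big]+\frac{64}{N^3}\,\E\sum_{i:\,s_i\leq4/N}|\partial_iu|^2 .
\]
The last term is at most $256N^{-4}\|\grad u\|^2$. For the first one, note that $H_r(\eta^{ij})=H_r(\eta)-1$, and apply Lemma~\ref{l:SM} to
\[
G(\eta,x,a,y)\eqdef\frac{u(\eta)^2}{H_r(\eta)+1}\cdot\frac{\car\{r\leq a\leq\eta\{x\}-r,\ y\in[x-4/N,x]\}}{a\,(\eta\{x\}-a)} .
\]
Only heavy atoms $j$ contribute to the right-hand side of the lemma. Since $\int_r^{s-r}\frac{s\diff a}{a(s-a)}\leq2\log(1/r)$ for $2r\leq s\leq1$, we obtain~\eqref{eq:Heavy}.
\end{proof}

\begin{defs}[Cells]\label{d:Cells}
For an integer $N\geq4$ set $\delta\eqdef N^{-4}$, $r\eqdef N^{-6}$ and $h\eqdef N^{-10}$. Divide $(\delta,1]$ into intervals, and $M$ into arcs, of length $h$. A \emph{cell} is an event of positive probability of the form
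\[
Q=\{R_j\in J_j\text{ and }x_j\in I_j\text{ for }1\leq j\leq k+1\},
\]
where $k\geq0$, the sets $J_1,\dots,J_k$ are among these intervals, $J_{k+1}\eqdef(0,\delta]$, and the $I_j$ are among these arcs. The cell is \emph{good} if $k<N$ and $\operatorname{dist}(J_{j-1},J_j)\geq r/2$ for $1\leq j\leq k$, where $J_0\eqdef\{1\}$. Set $T_Nu\eqdef\sum_{Q\text{ good}}\car_Q\,\E[u(\eta)\mid Q]$.
\end{defs}

The cells partition the probability space up to a null set. By (S1), a good cell satisfies
\begin{equation}\label{eq:PQ}
\Prob(Q)\geq\delta^\beta(\beta h)^kh^{k+1}\geq N^{-CN}.
\end{equation}
Given a good cell, the variables $R_1,\dots,R_k$, the variables $x_1,\dots,x_{k+1}$, and the Poisson process $\Xi\eqdef\{(R_j,x_{j+1}):j>k\}$ on $(0,\delta]\times M$ are all independent. Each of these $x_j$ is uniform on $I_j$, and each of these $R_j$ has density at most $2/h$.

\begin{prop}\label{p:Cells}
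For $u\in\dom$ and $N\geq4$,
\[
\E\,|u(\eta)-T_Nu|^2\leq CN^{-1}\log N\,\|u\|^2+CN^{-4}\|\grad u\|^2 .
\]
\end{prop}
\begin{proof}
We may assume $u\in\Cyl$. If $k<N$ and $s_1,\dots,s_k\geq r$, then the cell is good, because $2h\leq r/2$. So outside the good cells, either $H_r\geq N$, or there is $j\leq N$ with $R_{j-1}>\delta$ and $s_j<r$. Given $\eta$, the second event has probability at most $Nm_r/\delta$ by (S1). Hence the cells that are not good contribute at most $\E[u^2;H_r\geq N]+N^5\,\E[m_ru^2]$. By~\eqref{eq:Light} and~\eqref{eq:Heavy}, this obeys the required bound.

The good cells contribute $\sum_Q\Prob(Q)\Var(u\mid Q)$. By the Efron--Stein inequality, $\Var(u\mid Q)$ is at most the sum of the expected variances in each of the independent variables listed above. We bound their contributions in turn.

\paragraph{Positions}
By the Poincar\'e inequality on an arc, the variables $x_j$ contribute at most $h^2\,\E\sum_j|\partial_ju|^2\leq h^2\|\grad u\|^2$.

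\paragraph{Masses}
Let $j\leq k$, and let $R_j'$ be an independent copy of $R_j$ given $Q$. The variance in $R_j$ is the mean of $|u(R_j')-u(R_j)|^2\car_{R_j'>R_j}$. Increasing $R_j$ by $a$ moves mass $a$ from $x_j$ to $x_{j+1}$. Since $s_j\geq r/2\geq h$ on $Q$, the integral over $R_j'$ is at most
\[
\frac2h\int_0^hO_j(a)^2\diff a\leq\frac{4h}r\,s_j\int_0^{s_j}O_j(a)^2\,\frac{\diff a}{a^2}.
\]
By~\eqref{eq:Exch}, the variables $R_j$ contribute at most $4\beta^{-1}N^{-4}\|\grad u\|^2$.

\paragraph{Remaining atoms}
The Poincar\'e inequality for Poisson processes and the Mecke formula~\cite[Thms.~18.7, 4.1]{LP17} give $\Var F(\Xi)\leq\E\sum_{z\in\Xi}|F(\Xi)-F(\Xi\setminus\{z\})|^2$ for bounded $F$. Deleting $(R_j,x_{j+1})$ from $\Xi$ moves the atom at $x_{j+1}$, whose mass is at most $\delta$, to $x_j$. The square of the resulting change in $u$ is at most $\int_M|\partial_{j+1}u|^2\diff x_{j+1}$. So $\Xi$ contributes at most $\E\sum_{i:\,s_i\leq\delta}|\partial_iu|^2\leq N^{-4}\|\grad u\|^2$.
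\end{proof}

The following auxiliary bounds are not sharp, but they suffice for our purposes.

\begin{cor}\label{c:LSI}
For $t\in(0,1]$ we have $\|P_t\|_{1\to\infty}\leq\exp(Ct^{-1/2})$. For $\eps\in(0,1]$ and bounded $0\leq u\in\dom$ with $\|u\|=1$,
\begin{equation}\label{eq:LSI}
\Ent(u^2)\leq\eps\|\grad u\|^2+C\eps^{-1/2}.
\end{equation}
\end{cor}
\begin{proof}
The map $T_N$ is an orthogonal projection, and $\E|T_Nu|^2\leq N^{CN}\|u\|_1^2$ by~\eqref{eq:PQ}. So Proposition~\ref{p:Cells} gives, for all large $N$,
\[
\|u\|^2\leq CN^{-4}\|\grad u\|^2+N^{CN}\|u\|_1^2 .
\]
Let $f\in L^2$ with $\|f\|_1=1$, and set $\Lambda(t)\eqdef\log\|P_tf\|^2$. Then $\Lambda'=-\|\grad P_tf\|^2/\|P_tf\|^2$. While $\Lambda$ exceeds a suitable constant, $N=\lceil\Lambda^{3/4}\rceil$ satisfies $N^{CN}\leq e^\Lambda/2$, and therefore $\Lambda'\leq-\Lambda^3/C$. It follows that $\|P_t\|_{2\to\infty}=\|P_t\|_{1\to2}\leq e^{K(t)}$ with $K(t)=C(1+t^{-1/2})$. This gives the first claim. By~\cite[Thm.~2.2.3]{Dav89}, such a bound with $K$ continuous and decreasing implies $\Ent(u^2)\leq2\eps\mcE(u,u)+2K(\eps)$.
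\end{proof}

\section{The heat kernel}

\subsection{Dimension at least two}
Let $\mathsf h_t$ be the heat kernel of $\frac12\Delta$ with respect to $\sfm$, and set $\omega(t)\eqdef\sup_{M\times M}(-2t\log\mathsf h_t-\sfd^2)_+$. By Varadhan's formula on $M$, which holds uniformly~\cite[Ch.~5]{Hsu02}, $\omega(t)\to0$ as $t\downarrow0$. Moreover $\omega$ is bounded, because $\mathsf h_t$ is positive and tends to $1$ uniformly and exponentially fast as $t\to\infty$. By definition,
\begin{equation}\label{eq:h}
\mathsf h_{t/s}(x,y)\geq\exp\Big(-\frac{s\,\sfd(x,y)^2+s\,\omega(t/s)}{2t}\Big).
\end{equation}

\begin{thm}
Assertion $(iii)$ of the Main Theorem holds.
\end{thm}
\begin{proof}
Let $L^2$ be the essential infimum in the statement, and let $A_\bfs\eqdef\{\bfx:\Phi(\bfs,\bfx)\in A\}$. By Theorem~\ref{t:Known}$(c)$,
\[
p_t(A,B)=\int\langle\car_{A_\bfs},P^\bfs_t\car_{B_\bfs}\rangle_{L^2(\sfm^\infty)}\diff\Pi_\beta(\bfs),\qquad P^\bfs_t(\bfx,\cdot)\eqdef\bigotimes_i\mathsf h_{t/s_i}(x_i,\cdot)\sfm .
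\]

\paragraph{Upper bound}
If $\phi$ is $\lambda$-Lipschitz for $\sfd_\bfs$, then $\|e^\phi P_t^\bfs e^{-\phi}\|_{2\to2}\leq e^{\lambda^2t/2}$. When $\phi$ depends on the first $n$ coordinates, this is Gaffney's estimate on $(M^n,\bigoplus_is_i\mathsf g)$, proved as in Lemma~\ref{l:Gross}, tensored with a contraction. Freezing the other coordinates shows that a general $\phi$ is a uniform limit of such functions.

The metric $\sfd_\bfs$ is continuous on $M^\infty\times M^\infty$. So, for a.e.\ $\bfs$, the supports of $\car_{A_\bfs}\sfm^\infty$ and $\car_{B_\bfs}\sfm^\infty$ are at distance at least $L$, or one of them is empty. Arguing as for~\eqref{eq:DG} and integrating in $\bfs$ gives $p_t(A,B)\leq e^{-L^2/2t}$.

\paragraph{Lower bound}
Assume $L<\infty$, and set $\omega_t(\bfs)\eqdef\sum_is_i\,\omega(t/s_i)$. By~\eqref{eq:h},
\[
P_t^\bfs(\bfx,\diff\bfy)\geq\exp\Big(-\frac{\sfd_\bfs(\bfx,\bfy)^2+\omega_t(\bfs)}{2t}\Big)\sfm^\infty(\diff\bfy)
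\]
on sets depending on finitely many coordinates. By the monotone class theorem it holds on all Borel sets. For $L'>L$, the triples with $\bfx\in A_\bfs$, $\bfy\in B_\bfs$ and $\sfd_\bfs(\bfx,\bfy)<L'$ form a set of measure $c>0$. Jensen's inequality on this set gives
\[
t\log p_t(A,B)\geq t\log c-\tfrac12L'^2-\frac1{2c}\int\omega_t\diff\Pi_\beta .
\]
The last integral tends to $0$ by dominated convergence.
\end{proof}

\subsection{The circle: upper bound}
In the rest of this section $M=\R/\Z$, so that $W_2\leq\frac12$.

\begin{prop}\label{p:Upper}
The semigroup $P_t$ has a symmetric Borel transition density $p_t$ satisfying the Chapman--Kolmogorov equation everywhere, and such that, for all $\mu,\nu\in\msP$ and $t\in(0,1]$,
\begin{equation}\label{eq:Upper}
0\leq p_t(\mu,\nu)\leq\exp\Big(-\frac{W_2(\mu,\nu)^2}{2t}+Ct^{-2/3}\Big).
\end{equation}
\end{prop}
\begin{proof}
A bounded kernel exists by Corollary~\ref{c:LSI}. Let $\tau\eqdef\frac12t^{4/3}$, let $\phi$ be $\lambda$-Lipschitz, and set $q(s)\eqdef2(1-s/\tau)^{-3/4}$. Combine~\eqref{eq:Gross1} with~\eqref{eq:LSI} for $\eps=q/q'=\frac43(\tau-s)$. This gives
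\[
\tfrac{\diff}{\diff s}\log\|F\|_q\leq C\tau^{-3/4}(\tau-s)^{-3/4}+\tfrac14q\lambda^2 .
\]
Integrating over $(0,\tau)$ yields $\|e^\phi P_\tau e^{-\phi}\|_{2\to\infty}\leq\exp(C\tau^{-1/2}+2\lambda^2\tau)$. By duality the same bound holds from $L^1$ to $L^2$. Writing $P_t=P_\tau P_{t-2\tau}P_\tau$, we find
\[
\log p_t(\mu,\nu)\leq\phi(\nu)-\phi(\mu)+\tfrac12\lambda^2(t+6\tau)+C\tau^{-1/2}\qquad\text{for a.e.\ }(\mu,\nu).
\]
Take $\phi=\lambda W_2(\cdot,\nu_0)$ and optimize over a countable dense set of pairs $(\lambda,\nu_0)$. We get $\log p_t\leq-W_2^2/(2t+12\tau)+C\tau^{-1/2}$, and hence~\eqref{eq:Upper}, almost everywhere.

\paragraph{Choice of a version}
Each $P_t$ is a Hilbert--Schmidt operator. Let $e_0=1,e_1,\dots$ be an orthonormal basis with $P_te_k=e^{-\lambda_kt}e_k$. Then
\[
\sum_ke^{-\lambda_kt}\|e_k\|_\infty^2\leq\|P_{t/4}\|_{2\to\infty}^2\sum_ke^{-\lambda_kt/2}<\infty .
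\]
So $\kappa_t(a,b)\eqdef\sum_ke^{-\lambda_kt}a_kb_k$ is continuous on $K\times K$, where $K\eqdef\prod_k[-\|e_k\|_\infty,\|e_k\|_\infty]$. Let $\mathbf e\eqdef(e_k)_k$, and let $S\subset\msP\times K$ be the support of the image of $\DF$ under $\mu\mapsto(\mu,\mathbf e(\mu))$. The set $S$ is compact, and it projects onto $\msP$ because $\DF$ has full support.

Using a Borel section of this projection, modify $\mathbf e$ on a null set so that $(\mu,\mathbf e(\mu))\in S$ for every $\mu$. Set $p_t(\mu,\nu)\eqdef\kappa_t(\mathbf e(\mu),\mathbf e(\nu))$. Orthonormality gives the Chapman--Kolmogorov equation and $\int p_t(\mu,\cdot)\diff\DF=1$ at all points. The almost-everywhere bounds on $\kappa_t$ extend by continuity to $S\times S$, so~\eqref{eq:Upper} holds everywhere.
\end{proof}

\subsection{The circle: lower bound}
Throughout this subsection $t$ is small, depending only on $\beta$, and
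\[
N\eqdef\lfloor t^{-1/400}\rfloor,\qquad\theta\eqdef N^{-1/2},\qquad\tau\eqdef\theta t,\qquad n\eqdef N^{28},\qquad\ell\eqdef n^{-6}.
\]
We may neglect errors of order $\theta/t$ in $\log p_t$. Note that, as $t\downarrow0$,
\begin{equation}\label{eq:Orders}
\tau^{-2/3}=o(\theta/t),\qquad n\log n=o(\theta/t),\qquad n^{25}=o(\theta^2/t^2).
\end{equation}

\begin{defs}[Boxes]
A \emph{box} $\sfB$ consists of a partition $\pi$ of $\{1,\dots,n\}$ and of arcs $(A_b)_{b\in\pi}$ at mutual distance at least $\ell$, with lengths in $[\ell,2n\ell]$. Write $b(i)$ for the block containing $i$. Let $\Omega_\sfB$ be the event that $Y_i\in A_{b(i)}$ for all $i\leq n$, and that $Y_i=Y_j$ exactly when $b(i)=b(j)$. Let $\sigma_\sfB$ be the law of $\eta$ given $\Omega_\sfB$.

For each arc $A$ choose a smooth $\varphi_A\colon M\to[0,1]$, equal to $1$ on $A$, vanishing outside the $\ell/n^2$-neighborhood $A^+$ of $A$, and with $(\varphi_A')^2\leq Cn^4\ell^{-2}\varphi_A$. The square of a standard cut-off will do, and we make the choice commute with translations. Set
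\[
\varrho_\sfB(\eta)\eqdef Z^{-1}\prod_{i=1}^n\eta\varphi_{A_{b(i)}},\qquad Z\eqdef\E\prod_{i=1}^n\varphi_{A_{b(i)}}(Y_i).
\]
\end{defs}

Thus $\varrho_\sfB\in\Cyl$ is an a.e.\ positive probability density, and $\Prob(\Omega_\sfB)=c_\pi\prod_b|A_b|$. The next lemma shows that $\varrho_\sfB\DF$ is a regularization of $\sigma_\sfB$, and that it controls the cost of splitting one index off a block.

\begin{lem}\label{l:Box}
Let $\sfB$ be a box and $\varrho\eqdef\varrho_\sfB$.
\begin{enumerate}[$(a)$,leftmargin=2.2em]
\item For bounded $v$, $\big|\int v\varrho\diff\DF-\int v\diff\sigma_\sfB\big|\leq C\|v\|_\infty/n$.
\item $\log\varrho\leq\theta/t$ and $\int|\grad\varrho|^2\varrho^{-1}\diff\DF\leq\theta^2/t^2$.
\item Let $i\in b\in\pi$ with $|b|\geq2$, and let $A,A'\subset A_b$ be arcs of length $\ell$ at distance at least $\ell$. Let $\sfB'$ arise from $\sfB$ by replacing $A_b$ with $A$. Let $\sfB''$ arise from $\sfB'$ by making $\{i\}$ a new block, with arc $A'$. Then, for $v\in\dom$,
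\[
\Big|\int v\diff\sigma_{\sfB'}-\int v\diff\sigma_{\sfB''}\Big|^2\leq Cn^{-3}\int|\grad v|^2\varrho\diff\DF .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Write $\varphi_i\eqdef\varphi_{A_{b(i)}}$. If $\prod_i\varphi_i(Y_i)=1$ on an event $\Omega$, then
\begin{equation}\label{eq:Dom}
\Prob(\{\eta\in\cdot\}\cap\Omega)\leq Z\varrho\,\DF .
\end{equation}

$(a)$ The arcs $A_b^+$ are disjoint. By the moment formula for Dirichlet vectors and the inequality $(a)_k\leq a\,(k-1)!\,e^{ak}$,
\[
Z\leq\frac{\prod_b(\beta|A_b^+|)_{|b|}}{(\beta)_n}\leq\Prob(\Omega_\sfB)\,(1+2n^{-2})^n\,e^{3\beta n^2\ell}\leq(1+C/n)\,\Prob(\Omega_\sfB).
\]
By~\eqref{eq:Dom}, $\sigma_\sfB\leq(1+C/n)\varrho\DF$. Both $\sigma_\sfB$ and $\varrho\DF$ are probability measures, so $(a)$ follows.

$(b)$ We have $\varrho\leq1/Z\leq1/\Prob(\Omega_\sfB)\leq n^{Cn}$. Next let $a_i(\eta)\eqdef\eta\varphi_i$. Then $|\grad a_i|^2\leq Cn^4\ell^{-2}a_i$, so
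\[
|\grad\varrho|^2\varrho^{-1}\leq n\varrho\sum_i|\grad a_i|^2a_i^{-2}\leq Cn^5\ell^{-2}Z^{-1}\sum_i\prod_{j\neq i}a_j .
\]
Given the other $n-1$ sample points, $Y_i$ falls in $A_{b(i)}$ with probability at least $\beta\ell/(\beta+n)$, by (S3). Hence $\int\prod_{j\neq i}a_j\diff\DF\leq Cn\ell^{-1}Z$, and the integral in $(b)$ is at most $Cn^7\ell^{-3}=Cn^{25}$. Now use~\eqref{eq:Orders}.

$(c)$ All the measures involved have bounded densities, so we may assume $v\in\Cyl$. Let $y$ be distributed as $(Y_1,\dots,Y_n)$ given $\Omega_{\sfB'}$. Let $y^x$ be obtained by replacing $y_i$ with $x$, and let $x'$ be independent and uniform on $A'$. By (S2), (S3) and~\eqref{eq:Post3}, the difference to be estimated is
\[
\big|\E[B_nv(y)-B_nv(y^{x'})]\big|\leq\E\int_{A_b}B_n|\grad v|(y^x)\diff x=|A_b|\;\E\big[|\grad v|(\eta)\,\big|\,\Omega\big].
\]
Here $\Omega$ is defined like $\Omega_{\sfB''}$, with the arc $A_b$ in place of $A'$. By (S2),
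\[
\Prob(\Omega)=\frac{\beta\ell}{|b|-1}\,\Prob(\Omega_\sfB)\geq\frac{\ell Z}{Cn}.
\]
So, by~\eqref{eq:Dom}, the law of $\eta$ given $\Omega$ is at most $Cn\ell^{-1}\varrho\DF$. The claim follows from Jensen's inequality and $|A_b|^2n\ell^{-1}\leq4n^3\ell=4n^{-3}$.
\end{proof}

Fix $\mu\in\msP$. For $s\in[\tau,t]$ set
\[
f_s\eqdef p_s(\mu,\cdot)+e^{-1/t}=P_{s-\tau}f_\tau,\qquad v_s\eqdef-\log f_s .
\]
Then $1\leq\|f_s\|_1\leq2$. By~\eqref{eq:Upper} and~\eqref{eq:Orders}, $-\theta/t\leq v_s\leq1/t$.

For a box $\sfB$ let $g_\sfB(s)^2\eqdef\int|\grad v_s|^2\varrho_\sfB\diff\DF$. We have
\[
\tfrac{\diff}{\diff s}\int v_s\varrho_\sfB\diff\DF=\mcE(f_s,\varrho_\sfB/f_s)=-\tfrac12g_\sfB^2-\tfrac12\int\langle\grad v_s,\grad\varrho_\sfB\rangle\diff\DF .
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{l:Box}$(b)$, it follows that
\begin{equation}\label{eq:Nash}
\tfrac{\diff}{\diff s}\int v_s\varrho_\sfB\diff\DF\leq-\tfrac12g_\sfB^2+\frac\theta{2t}\,g_\sfB\leq-\tfrac14g_\sfB^2+\frac{\theta^2}{4t^2}.
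\end{equation}
In particular, this average increases by at most $\theta/t$ over any subinterval of $[\tau,t]$.

\begin{lem}[Choice of a cell]\label{l:Cell}
There are $s_1\in[5\tau,6\tau]$ and a good cell $Q$ such that
\[
\Prob(\eta\notin G\mid Q)\leq C\theta,\qquad\text{where}\quad G\eqdef\{v_{s_1}\leq C\theta/t\}\cap\{W_2(\mu,\cdot)\leq C\theta\}.
\]
\end{lem}
\begin{proof}
Set $q_0\eqdef N^2\tau<\frac12$, so that $N/q_0=\theta/t$. Let $q$ solve $q'=-N^2(q/q_0)^{5/4}$ with $q(\tau)=\frac12$ until it reaches $q_0$, and let it be constant afterwards. The descent takes time at most $4q_0/N^2=4\tau$. During the descent,~\eqref{eq:Gross2} and~\eqref{eq:LSI} with $\eps=1/|q'|$ give
\[
\tfrac{\diff}{\diff s}\log\|f_s\|_q\geq-C|q'|^{3/2}q^{-2}.
\]
So $\log\|f_s\|_q$ decreases in total by at most
\[
C\int_{q_0}^\infty N(q/q_0)^{5/8}q^{-2}\diff q\leq CN/q_0 .
\]
Initially, $\|f_\tau\|_{1/2}\geq\|f_\tau\|_1^2/\|f_\tau\|_\infty\geq e^{-N/q_0}$. After the descent,~\eqref{eq:Gross2} gives $\frac{\diff}{\diff s}\log\|f_s\|_{q_0}\geq q_0^{-2}\|\grad u_s\|^2$, where $u_s\eqdef f_s^{q_0/2}/\|f_s^{q_0/2}\|$. Therefore
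\[
-CN/q_0\leq\log\|f_s\|_{q_0}\leq\log2,\qquad s\in[5\tau,6\tau],
\]
and for some $s_1$ in this interval $u\eqdef u_{s_1}$ satisfies $\|\grad u\|^2\leq CNq_0/\tau=CN^3$.

On $\{u\geq\frac14\}$ we have $v_{s_1}\leq(CN+\log16)/q_0\leq C\theta/t$. Hence $p_{s_1}(\mu,\cdot)\geq\frac12e^{-C\theta/t}$ there, and~\eqref{eq:Upper} and~\eqref{eq:Orders} give $W_2(\mu,\cdot)^2\leq Cs_1\theta/t\leq C\theta^2$. So $\{u\geq\frac14\}\subset G$.

By Proposition~\ref{p:Cells}, $\alpha\eqdef\E|u-T_Nu|^2\leq C\theta\leq\frac14$. For good $Q$ let $a_Q\eqdef\E[u\mid Q]$. Then $\sum_Q\Prob(Q)a_Q^2=1-\alpha\geq\frac34$, and the cells with $a_Q\geq\frac12$ contribute at least $\frac12$ to this sum. Since $\sum_Q\Prob(Q)\Var(u\mid Q)\leq\alpha$, one of these cells has $\Var(u\mid Q)\leq2\alpha a_Q^2$. For it, Chebyshev's inequality gives $\Prob(u<\frac14\mid Q)\leq8\alpha$.
\end{proof}

\begin{lem}[From a cell to a box]\label{l:CellBox}
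There is a box $\sfB_0$, with arcs of length $\ell$ at mutual distance at least $3n\ell$, such that $\sigma_{\sfB_0}(\msP\setminus G)\leq C\theta$.
\end{lem}
\begin{proof}
Let $k$, $J_j$ and $I_j$ describe $Q$ as in Definition~\ref{d:Cells}. Let $\hat R_j$ be the fraction of $Y_1,\dots,Y_n$ lying outside $\{x_1,\dots,x_j\}$. It depends only on the partition of the sample into equal values. Set $a\eqdef N^{-12}$ and $T\eqdef\{\max_{j\leq N}|\hat R_j-R_j|>a\}$.

On $T$, the distribution functions of $\eta$ and of $\emp(Y_1,\dots,Y_n)$ differ somewhere by more than $\epsilon\eqdef a/(2N)$. By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas90}, applied given $\eta$, and by~\eqref{eq:PQ},
\[
\Prob(T)\leq2e^{-2n\epsilon^2}=2e^{-N^2/2}\leq\theta\,\Prob(Q).
\]

Subdivide the arcs of length $h$ into arcs of length $\ell$, which we call small arcs. For an interval $J$, let $J^a$ be the set of its points at distance more than $a$ from both endpoints. Let $E$ be the event that
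\begin{itemize}[leftmargin=2em]
\item $\hat R_j\in J_j^a$ and $x_j\in I_j$ for all $j\leq k+1$, and
\item any two distinct values among $Y_1,\dots,Y_n$ lie in small arcs at distance at least $3n\ell$.
\end{itemize}
On $E$ we have $\hat R_{k+1}>0$, so $x_1,\dots,x_{k+1}$ all occur among $Y_1,\dots,Y_n$. Hence $E$ is, up to a null set, a disjoint union of events $\Omega_\sfB$ for boxes of the required shape. Moreover $E\setminus Q\subset T$.

Let $Q'\subset Q$ be the event that, in addition, $R_j\in J_j^{2a}$ for $j\leq k+1$, and that $x_1,\dots,x_n$ are at mutual distance at least $4n\ell$. Then $Q'\setminus T\subset E$. Given $Q$, the variable $R_{k+1}/\delta$ has density $\beta z^{\beta-1}$ on $(0,1)$, and the $x_j$ are independent with densities at most $1/h$. Therefore
\[
\Prob(Q\setminus Q'\mid Q)\leq\frac{8Na}h+C\Big(\frac a\delta\Big)^{\beta\wedge1}+\frac{8n^3\ell}h\leq\frac12 .
\]
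It follows that $\Prob(E)\geq\frac14\Prob(Q)$. On the other hand, Lemma~\ref{l:Cell} gives
\[
\Prob(E\cap\{\eta\notin G\})\leq\Prob(Q\cap\{\eta\notin G\})+\Prob(T)\leq C\theta\,\Prob(Q).
\]
So $\Prob(\eta\notin G\mid E)\leq C\theta$, and one of the boxes composing $E$ has the required property.
\end{proof}

Call $y\in M^n$ \emph{separated} if its coordinates are at mutual distance at least $2\ell$. For such $y$, let $\varrho_y$ be the density of the box with blocks $\{i\}$ and arcs $[y_i,y_i+\ell]$.

\begin{lem}[Splitting the atoms]\label{l:Split}
There is a separated $y\in M^n$ such that
\[
W_2(\mu,\emp(y))\leq C\theta\qquad\text{and}\qquad\int v_{7\tau}\,\varrho_y\diff\DF\leq C\theta/t .
\]
\end{lem}
\begin{proof}
Since $v_{s_1}\leq1/t$, Lemma~\ref{l:CellBox} gives $\int v_{s_1}\diff\sigma_{\sfB_0}\leq C\theta/t$. By~\eqref{eq:Nash} and two applications of Lemma~\ref{l:Box}$(a)$,
\begin{equation}\label{eq:Start}
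\int v_s\diff\sigma_{\sfB_0}\leq C\theta/t,\qquad s\in[6\tau,7\tau].
\end{equation}

We split the blocks of $\sfB_0$ one after the other. For a block $b$ with arc $A$, and for $k=|b|-1,\dots,1$ in this order, remove one index from the block and make it a singleton with arc $A+2k\ell$. This produces boxes $\sfB_0,\sfB_1,\dots,\sfB_m$ with $m<n$, and $\varrho_{\sfB_m}=\varrho_y$ for a separated $y$.

At each step, the arc from the left end of $A$ to the right end of $A+2k\ell$ has length at most $2n\ell$. It is at distance at least $\ell$ from all other arcs present, including those of the singletons already created. So Lemma~\ref{l:Box}$(c)$ applies, and there are boxes $\tilde\sfB_j$, independent of $s$, with
\[
\Big|\int v_s\diff\sigma_{\sfB_j}-\int v_s\diff\sigma_{\sfB_{j-1}}\Big|\leq Cn^{-3/2}g_{\tilde\sfB_j}(s).
\]
Integrating~\eqref{eq:Nash} and using $|v_s|\leq1/t$, we get
\[
\frac1\tau\int_{6\tau}^{7\tau}g_{\tilde\sfB_j}^2\diff s\leq\frac8{t\tau}+\frac{\theta^2}{t^2}\leq\frac9{\theta t^2}.
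\]
So $\sum_jg_{\tilde\sfB_j}(s_2)\leq3n\theta^{-1/2}/t$ for some $s_2\in[6\tau,7\tau]$. Since $n^{-1/2}\theta^{-1/2}\leq\theta$, it follows from~\eqref{eq:Start} that $\int v_{s_2}\diff\sigma_{\sfB_m}\leq C\theta/t$. Lemma~\ref{l:Box}$(a)$ and~\eqref{eq:Nash} now give the second claim.

For the first claim, note that $\sigma_{\sfB_0}$ is a mixture of laws $\DF_z$ with $\max_i\sfd(z_i,y_i)\leq2n\ell$. By (S3), $\eta_z[0,x)$ is a Beta variable with variance at most $1/n$ and with mean within $\beta/n$ of $\emp(z)[0,x)$. Moreover $W_2^2\leq W_1$, and $W_1$ is at most the $L^1$-distance of the distribution functions. Hence
\[
\int W_2(\cdot,\emp(y))^2\diff\sigma_{\sfB_0}\leq Cn^{-1/2}.
\]
As $\sigma_{\sfB_0}(G)\geq\frac12$, some point of $G$ is within distance $\theta$ of $\emp(y)$.
\end{proof}

\begin{thm}\label{t:Lower}
Estimate~\eqref{eq:Main} and formula~\eqref{eq:Borel} hold.
\end{thm}
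\begin{proof}
Let $\mu,\nu\in\msP$. Let $f_s,v_s,y$ be associated with $\mu$ as above, and let $\bar f_s,\bar v_s,\bar y$ be associated with $\nu$. Relabel $\bar y$ and choose real representatives so that
\[
W_2(\emp(y),\emp(\bar y))^2=\frac1n\sum_i|y_i-\bar y_i|^2 .
\]
For $i\neq j$ and $k\in\Z$, the numbers $y_i-y_j-k$ and $\bar y_i-\bar y_j-k$ have modulus at least $2\ell$. They have the same sign, since otherwise exchanging the two targets would lower the cost. So the affine path $y(s)$ with $y(7\tau)=y$ and $y(t-7\tau)=\bar y$ consists of separated points. By Lemma~\ref{l:Split}, its speed satisfies
\[
V\eqdef|\dot y|_n\leq\frac{W_2(\mu,\nu)+C\theta}t .
\]

For a separated point the cut-offs have disjoint supports, so only the partition into singletons contributes in (S2). Thus $\varrho_{y(s)}\DF$ is the average of $\DF_{y(s)+z}$ with respect to the fixed probability measure proportional to $\prod_i\varphi_{[0,\ell]}(z_i)\diff z$. By~\eqref{eq:Post1},
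\[
\Big|\int v\,\partial_s\varrho_{y(s)}\diff\DF\Big|\leq V\Big(\int|\grad v|^2\varrho_{y(s)}\diff\DF\Big)^{1/2}
\]
for $v\in\Cyl$, and by density for $v\in\dom$. Write $g^2\eqdef\int|\grad v_s|^2\varrho_{y(s)}\diff\DF$. Together with the first inequality in~\eqref{eq:Nash}, we obtain
\[
\tfrac{\diff}{\diff s}\int v_s\varrho_{y(s)}\diff\DF\leq-\tfrac12g^2+\Big(V+\frac\theta{2t}\Big)g\leq\tfrac12\Big(V+\frac\theta{2t}\Big)^2 .
\]
Integrating over $[7\tau,t-7\tau]$ and using Lemma~\ref{l:Split},
\[
\int v_{t-7\tau}\,\varrho_{\bar y}\diff\DF\leq\frac{W_2(\mu,\nu)^2}{2t}+\frac{C\theta}t .
\]
Now use the Chapman--Kolmogorov equation, Jensen's inequality, Lemma~\ref{l:Split} for $\nu$, and Lemma~\ref{l:Box}$(b)$:
\begin{align*}
p_t(\mu,\nu)+2e^{-1/t}+e^{-2/t}&=\int f_{t-7\tau}\,\bar f_{7\tau}\diff\DF\\
&\geq\exp\Big(-\int(v_{t-7\tau}+\bar v_{7\tau}+\log\varrho_{\bar y})\,\varrho_{\bar y}\diff\DF\Big)\\
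&\geq\exp\Big(-\frac{W_2(\mu,\nu)^2}{2t}-\frac{C\theta}t\Big).
\end{align*}
Since $W_2\leq\frac12$, the last expression exceeds $6e^{-1/t}$ for small $t$. So $p_t(\mu,\nu)$ is at least half of it. No constant depends on $\mu$ or $\nu$, and $\theta\leq Ct^{1/800}$. With~\eqref{eq:Upper}, this proves~\eqref{eq:Main}. Integrating over $A\times B$ gives~\eqref{eq:Borel} by Laplace's principle.
\end{proof}

\section{The associated process}

It remains to prove $(ii)$ and the last part of $(iv)$. We treat two cases together. In the \emph{stationary case}, $d\geq1$ and $\eta_0$ has law $\DF$. In the \emph{pointed case}, $d=1$, the process has the transition density of Proposition~\ref{p:Upper}, and $\eta_0=\mu_\eps\to\mu$.

\begin{lem}\label{l:Tail}
There is $\kappa\in(0,1)$ such that, in both cases,
\[
\Prob\big(W_2(\eta_s,\eta_{s+t})>r\big)\leq\exp\Big(Ct^{-\kappa}-\frac{r^2}{8t}\Big),\qquad s\geq0,\ t\in(0,1],\ r>0 .
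\]
\end{lem}
\begin{proof}
In the pointed case this follows from~\eqref{eq:Upper}. In the stationary case we may assume $r\leq\operatorname{diam}M$. Discretizing positions and weights shows that $\msP$ is covered by $\exp(Cr^{-d-1})$ balls of radius $r/4$. Apply~\eqref{eq:DG} to each ball and to the complement of the concentric ball of radius $3r/4$. This bounds the probability by $\exp(Cr^{-d-1}-r^2/8t)$. If $r\geq t^{1/(d+3)}$, the claim follows with $\kappa=\frac{d+1}{d+3}$. For smaller $r$ it is trivial, since then $r^2/t\leq t^{-\kappa}$.
\end{proof}

It follows that $\E W_2(\eta_s,\eta_{s+t})^q=O(t^{q(1-\kappa)/2})$ for every $q\geq1$. By Kolmogorov's criterion, the process on the circle has a continuous version from every starting point.

\begin{prop}\label{p:FDD}
Let $0=t_0<\dots<t_k\leq1$. In the stationary case, the laws of $(\eta_{\eps t_j})_{j\leq k}$ satisfy the large deviation principle with speed $1/\eps$ and rate function
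\[
\mathcal J(\nu_0,\dots,\nu_k)\eqdef\sum_{j=1}^k\frac{W_2(\nu_{j-1},\nu_j)^2}{2(t_j-t_{j-1})}.
\]
In the pointed case the same holds, with rate $+\infty$ if $\nu_0\neq\mu$.
\end{prop}
\begin{proof}
Since $\msP^{k+1}$ is compact, it suffices by~\cite[Thm.~4.1.11]{DZ98} to show the following. The upper and lower limits, as $\eps\downarrow0$, of
\[
\eps\log\Prob\big(W_2(\eta_{\eps t_j},\nu_j)<r\text{ for all }j\big)
\]
both tend to minus the rate as $r\downarrow0$. For $d=1$ this follows from~\eqref{eq:Main}, because balls have positive measure. For $d\geq2$ the upper bound follows by composing $k$ estimates~\eqref{eq:DG}.

For the lower bound let $a\in(0,\frac12)$. Choose $n$ and $y^0,\dots,y^k\in M^n$ with $W_2(\emp(y^j),\nu_j)<a$. Relabel them successively so that
\[
\frac1n\sum_i\sfd(y_i^{j-1},y_i^j)^2=W_2(\emp(y^{j-1}),\emp(y^j))^2,\qquad 1\leq j\leq k .
\]
By (S1), the set $S\eqdef\{\bfs:1-a^2\leq ns_i\leq1\text{ for }i\leq n\}$ has positive $\Pi_\beta$-measure. If $\bfs\in S$ and $\sfd(x_i,y_i^j)<a$ for $i\leq n$, then $W_2(\Phi(\bfs,\bfx),\nu_j)\leq Ca$, which is less than $r$ for small $a$.

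In the representation of Theorem~\ref{t:Known}$(c)$, consider the event that $\bfs\in S$ and that the $i$-th particle is within distance $a$ of $y_i^j$ at time $\eps t_j$, for all $i\leq n$ and $j\leq k$. By~\eqref{eq:h} and $s_i\leq1/n$, the lower limit of $\eps$ times the logarithm of its probability is at least
\[
-\sum_{j=1}^k\frac1n\sum_{i=1}^n\frac{\big(\sfd(y_i^{j-1},y_i^j)+2a\big)^2}{2(t_j-t_{j-1})}\geq-\sum_{j=1}^k\frac{\big(W_2(\nu_{j-1},\nu_j)+4a\big)^2}{2(t_j-t_{j-1})}.
\]
Letting $a\downarrow0$ concludes the proof.
\end{proof}

\begin{proof}[Conclusion of the proof of the Main Theorem]
The formula for open sets in $(ii)$ follows from Proposition~\ref{p:FDD} with $k=1$ and $t_1=1$, because $W_2$ has the same infimum on $A\times B$ and on its closure.

For $R>0$ let $K_R$ be the set of continuous paths with
\[
W_2\big(\gamma_{(j-1)2^{-l}},\gamma_{j2^{-l}}\big)\leq R\,2^{-l(1-\kappa)/2},\qquad l\geq0,\ 1\leq j\leq2^l .
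\]
It is compact by the Arzel\`a--Ascoli theorem. By Lemma~\ref{l:Tail}, for $\eps\leq1$ and large $R$,
\[
\Prob\big((\eta_{\eps t})_t\notin K_R\big)\leq\sum_{l\geq0}2^l\exp\Big(-\frac{2^{l\kappa}}\eps\Big(\frac{R^2}8-C\Big)\Big)\leq C\exp\Big(-\frac{R^2}{16\eps}\Big).
\]
So the laws are exponentially tight. By Proposition~\ref{p:FDD}, the Dawson--G\"artner theorem and the inverse contraction principle~\cite[Thms.~4.6.1, 4.2.4]{DZ98}, they satisfy the large deviation principle on $\mathcal C([0,1];\msP)$. The good rate function is the supremum of $\mathcal J(\gamma_{t_0},\dots,\gamma_{t_k})$ over all partitions, with the constraint $\gamma_0=\mu$ in the pointed case. This supremum is $\mathcal A(\gamma)$, as in every metric space.
\end{proof}

\end{document}
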